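\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title{Invasion law, spreading speed and interstitial gap\\ in the Gatenby--Gawlinski model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gatenby--Gawlinski model of acid-mediated tumor invasion in $\R^n$, starting from a localized tumor in healthy tissue at carrying capacity. The system is degenerate and does not preserve the order of solutions. We describe the invasion in the biologically relevant regime of small tumor diffusivity $D$. First, as $D\to0$ the tumor boundary obeys a nonlocal geometric law, under which a large tumor is surrounded by a cell-free layer of positive limiting width exactly when the acid toxicity $d$ exceeds $2$. Second, we determine the long-time spreading speed up to its first correction, whose relative size is $D^{1/3}$, $D^{1/4}$ or $D$ according as $d<2$, $d=2$ or $d>2$. Third, for $d>2$ and fixed small $D$, the cell-free layer, known as the interstitial gap, persists as $t\to\infty$. The proofs rest on a family of localized Lyapunov functionals that are insensitive to the degeneracy, and on upper and lower solutions.
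\end{abstract}

\section{Introduction}

We are concerned with the way a localized tumor advances into healthy tissue according to the model of Gatenby and Gawlinski \cite{GG},
\begin{equation}\label{model}
\begin{cases}
u_t=u(1-u)-duw, & x\in\R^n,\ t>0,\\
v_t=D\nabla\cdot((1-u)\nabla v)+rv(1-v), & x\in\R^n,\ t>0,\\
w_t=\Delta w+c(v-w), & x\in\R^n,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x), & x\in\R^n.
\end{cases}
\end{equation}
Here $n\ge1$, $u$ and $v$ are the densities of healthy and tumor cells, $w$ is the excess acid, and $d,D,r,c>0$. The constant $d$ measures the toxicity of the acid. The constant $D$ is the ratio of the diffusivities of tumor cells and acid, and is very small: the value used in \cite{GG,Davis} is $4\times10^{-5}$.

The model expresses the acid-mediated invasion hypothesis. Tumor cells cannot move through intact tissue, but the acid that they produce diffuses ahead, kills healthy cells and opens the way. Its best known prediction, found numerically in \cite{GG} and compared there with histological sections, is the \emph{interstitial gap}: for large $d$, a layer almost free of cells separates the tumor from the tissue.

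One line of rigorous work concerns the final outcome in a bounded domain. For the extension of \eqref{model} by McGillen et al.\ \cite{McGillen}, which includes competition and acid-induced tumor death, Tao and Tello \cite{TT} and then Li, Yao and Yu \cite{LYY} gave conditions for convergence to a constant state. The latter paper, which combines Lyapunov functionals with upper and lower solutions, is our starting point. These results assume $v_0>0$ and $u_0<1$ everywhere, so they do not describe an invasion front.

A second line concerns traveling waves in one dimension. Gallay and Mascia \cite{GM} constructed waves of every positive speed for the reduced model with $w=v$. For \eqref{model} with $d>1$, Cao, Griette, Li and Wang \cite{CGLW} recently constructed waves of every speed at least $2\sqrt{rD}$; they also review results for $d<1$. To describe the waves for small $D$, put
\[
W(\xi)=\begin{cases}1-\frac12e^{\xi},&\xi\le0,\\ \frac12e^{-\xi},&\xi\ge0,\end{cases}
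\qquad L=\frac1{\sqrt c}\ln\frac d2 .
\]
The formal asymptotics of Fasano, Herrero and Rodrigo \cite{FHR} were justified by Davis, van Heijster, Marangell and Rodrigo.

\begin{thmA}[\cite{Davis}]
Let $n=1$, $d\notin\{1,2\}$ and let $D$ be small. Then \eqref{model} has traveling waves with speed of order $\sqrt D$ for which, to leading order in the moving coordinate $z$, $w=W(\sqrt c\,z)$, $u=(1-dw)_+$, and $v$ has a thin Fisher--KPP layer at $z=0$. If $d>2$, these waves have a gap whose leading-order width is $L$.
\end{thmA}

Theorem A produces special solutions. It does not tell how a given tumor moves, which speed it selects, or whether it develops a gap. We answer these three questions for small $D$, in every dimension. The initial data are independent of $D$ and satisfy
\begin{equation}\label{ini}
1-u_0,\ v_0,\ w_0\in C^2_c(\R^n),\qquad 0<u_0\le1,\quad 0\le v_0,w_0\le1,\quad v_0\not\equiv0 .
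\end{equation}
The completely degenerate case $u_0\equiv1$ is allowed. A \emph{solution} is a continuous map $\R^n\times[0,\infty)\to[0,1]^3$ that satisfies \eqref{model}, classically for $t>0$. Solutions exist by Lemma \ref{exist}, and our results hold for every solution.

\medskip
The first result identifies the law of motion of the tumor. Let $\Omega_0=\operatorname{supp}v_0$ and let $K$ be the Green function of $1-c^{-1}\Delta$ in $\R^n$. The law says that the tumor region $\Omega_\tau$ expands with normal velocity $2\sqrt{\min\{1,dK*\one_{\Omega_\tau}\}}$. Since its boundary need not be smooth, we write $\Omega_\tau=\{T\le\tau\}$ and ask for a continuous arrival time $T:\R^n\to[0,\infty)$ such that
\begin{gather}
T(x)=\inf\big\{\tau\ge0:\ \gamma(0)\in\Omega_0,\ \gamma(\tau)=x,\ |\gamma'(\sigma)|\le F(\gamma(\sigma),\sigma)\text{ a.e.}\big\},\label{law1}\\
F=2\sqrt{\min\{1,d\omega\}},\qquad \omega(\cdot,\tau)=K*\one_{\{T\le\tau\}},\label{law2}
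\end{gather}
where $\gamma$ ranges over Lipschitz paths.

\begin{theorem}\label{thm1}
Let $d,r,c>0$ and assume \eqref{ini}.
\begin{enumerate}[(i)]
\item Problem \eqref{law1}--\eqref{law2} has a unique solution $T$.
\item As $D\to0$, the solutions of \eqref{model}, evaluated at $(x,\tau/\sqrt{rD})$, satisfy
\[
w\to\omega,\qquad u\to(1-d\omega)_+,\qquad v\to\one_{\{T(x)<\tau\}} .
\]
The first two limits are locally uniform for $\tau>0$, and the third is locally uniform for $\tau>0$, $\tau\ne T(x)$.
\item Let $\delta>0$. If $|x|$ is large, $e=x/|x|$ and $|y|\le1/\delta$, then $T(x+y)\le T(x)$ for $y\cdot e\le-\delta$, $T(x+y)>T(x)$ for $y\cdot e\ge\delta$, and
\[
|\omega(x+y,T(x))-W(\sqrt c\,y\cdot e)|\le\delta .
\]
\end{enumerate}
\end{theorem}

In the limit, both kinds of cells are absent from $\{T>\tau,\ d\omega\ge1\}$. By (iii), whatever the initial shape, this set is eventually empty if $d<2$, has width tending to zero if $d=2$, and becomes a layer of width $L$ around the whole tumor if $d>2$.

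\medskip
Theorem \ref{thm1} concerns times of order $D^{-1/2}$. In the next two theorems $t\to\infty$ is taken first, with $D$ fixed. The lower and upper spreading speeds are
\begin{align*}
s_*&=\sup\Big\{s\ge0:\ \lim_{t\to\infty}\sup_{|x|\le st}|(u,v,w)-((1-d)_+,1,1)|=0\Big\},\\
s^*&=\inf\Big\{s\ge0:\ \lim_{t\to\infty}\sup_{|x|\ge st}|(u,v,w)-(1,0,0)|=0\Big\}.
\end{align*}
Let $-\zeta_0=-2.338\ldots$ be the largest zero of the Airy function $\operatorname{Ai}$.

\begin{theorem}\label{thm2}
Let $d,r,c>0$ and assume \eqref{ini}. As $D\to0$, both $s_*$ and $s^*$ are equal to
\[
2\sqrt{rD\min\{1,d/2\}}\ \big(1-\mu+o(\mu)\big),\qquad
\mu=\begin{cases}
\dfrac{\zeta_0}2\Big(\dfrac{cdD}{2r}\Big)^{1/3},& d<2,\\[3mm]
\dfrac{(crD)^{1/4}}{\sqrt\pi},& d=2,\\[3mm]
\dfrac{\pi^2D}{2rL^2},& d>2 .
\end{cases}
\]
\end{theorem}

The leading term is the minimal speed of the Fisher--KPP layer in Theorem A. In biological terms, greater toxicity accelerates the invasion at leading order only until the gap opens. The speed stays strictly below the free Fisher--KPP speed $2\sqrt{rD}$ even then, by an amount determined by the width of the gap. In particular, for small $D$ a localized tumor is slower than all the waves of \cite{CGLW}.

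\medskip
The last result shows that the gap is permanent.

\begin{theorem}\label{thm3}
Let $d>2$, $r,c>0$, $\delta>0$, and assume \eqref{ini}. For every sufficiently small $D$ there is a set $Z\subset\R^n$ with
\[
\limsup_{R\to\infty}\frac{|Z\cap B(0,R)|}{|B(0,R)|}\le\delta
\]
and the following property. For each $x\notin Z$ there is a time $t_x$ such that, with $e=x/|x|$, at all points $(x+y,t_x)$ with $|y|\le1/\delta$,
\begin{gather*}
|w-W(\sqrt c\,y\cdot e)|+\big|u-(1-dW(\sqrt c\,y\cdot e))_+\big|\le\delta,\\
v\ge1-\delta\ \text{ if }y\cdot e\le-\delta,\qquad v\le\delta\ \text{ if }y\cdot e\ge\delta .
\end{gather*}
In particular, $u+v\le2\delta$ at those points where $\delta\le y\cdot e\le L$.
\end{theorem}

We add some comments on the proofs and on the scope of the results.
\begin{enumerate}
\item The main tool is Lemma \ref{lyap}. In place of the global logarithmic functional of \cite{LYY}, we use a local average of $H(v)$, with $H$ chosen so that the reaction absorbs the localization error whatever the diffusivity is. For small $D$ one can take $H(v)$ close to $v$. Hence $w$ is nondecreasing in time up to a small error that does not accumulate.
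\item This almost monotonicity controls $\nabla u$ uniformly in time, although $u$ does not diffuse. We can then compare $v$ with upper and lower solutions of its own equation. Each barrier bounds $w$, hence $u$, and this bound keeps it a barrier.
\item Geometric limits of scalar KPP equations go back to Freidlin \cite{Fr} and Evans and Souganidis \cite{ES}. For nonlocal eikonal equations see \cite{BCLM}. The reflection argument for Theorem \ref{thm1}(iii) follows an idea of Jones \cite{Jones}.
\item The correction for $d>2$ is of Brunet--Derrida type \cite{BD}. Chen and Dallaston \cite{CD} formally connected such corrections with gaps in a different, two-component model. Airy corrections are known for KPP fronts with a prescribed time-dependent diffusivity \cite{NRR,MZ}. Here the diffusivity is generated by the solution.
\item We do not prove that $s_*=s^*$ for fixed $D$, that solutions of \eqref{model} are unique, or that they converge to a traveling wave. The additional terms of \cite{McGillen} are not treated.
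\end{enumerate}

Section 2 contains the estimates common to all the proofs. Theorem \ref{thm1} is proved in Section 3, Theorem \ref{thm2} in Section 4 and Theorem \ref{thm3} in Section 5.

\section{Preliminary results}

\subsection{Rescaling, existence and comparison}

Take $\sqrt c\,x$ and $rt$ as new variables, and set
\[
\ep=\sqrt{cD/r},\qquad \alpha=1/r,\qquad\beta=c/r,\qquad a=1-u,\qquad g=1-dw .
\]
From now on we work with
\begin{equation}\label{sys}
u_t=\alpha u(g-u),\qquad v_t=\ep^2\nabla\cdot(a\nabla v)+v(1-v),\qquad w_t=\beta(\Delta w+v-w).
\end{equation}
The slow time is now $\tau=\ep t$, $K$ is the Green function of $1-\Delta$, and $L=\ln(d/2)$. The law \eqref{law1}--\eqref{law2} keeps its form, and the speed $2\sqrt{rD}$ becomes $2\ep$.

Balls are closed. Positive constants $C,c_*$ do not depend on $\ep$ unless this is indicated. The symbol $o(1)$ refers to $\ep\to0$. Constants, $o(1)$ terms and smallness conditions on $\ep$ are uniform in the points and times under consideration.

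Let $\Gamma_t$ be the heat kernel and $G(y,\sigma)=\beta e^{-\beta\sigma}\Gamma_{\beta\sigma}(y)$. Then
\begin{equation}\label{duh}
w=e^{-\beta t}\Gamma_{\beta t}*w_0+\cG v,\qquad
\cG f(x,t)=\int_0^t\!\!\int_{\R^n}G(y,\sigma)f(x-y,t-\sigma)\dd y\dd\sigma .
\end{equation}
The function $G$ is a probability density with exponential tails, $\int_0^\infty G\dd\sigma=K$, and $\int_{\{y\cdot e\ge\xi\}}K=W(\xi)$ for unit vectors $e$. Since $\nabla G\in L^1$, we have $|\nabla\cG f|\le C\|f\|_\infty$ and $|\nabla w|\le C$.

For fixed $x$ and $0<h\le t$, the first equation gives
\begin{equation}\label{uform}
\frac1{u(t)}=\frac{e^{-\alpha\cE(h)}}{u(t-h)}+\alpha\int_0^he^{-\alpha\cE(\sigma)}\dd\sigma,\qquad \cE(\sigma)=\int_{t-\sigma}^tg\dd t' .
\end{equation}
Thus, for $m>0$,
\begin{align}
g\le m\text{ on }[t-h,t]&\ \Longrightarrow\ u(t)\le m+\frac m{e^{\alpha mh}-1}\le m+\frac1{\alpha h},\label{uup}\\
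g\ge m\text{ on }[t-h,t]&\ \Longrightarrow\ \frac1{u(t)}\le\frac1m+\frac{e^{-\alpha mh}}{u(t-h)} .\label{ulow}
\end{align}
We also have
\begin{equation}\label{aeq}
a_t=\alpha u(dw-a),\qquad (\nabla\ln u)_t=-\alpha u\nabla\ln u-\alpha d\nabla w .
\end{equation}
So a positive lower bound for $w(x,\cdot)$ on $[t-1,t]$ gives one for $a(x,t)$. Moreover, $a(x,t)\le d\max_{[0,t]}w(x,\cdot)$ if $u_0(x)=1$.

\begin{lemma}\label{exist}
A solution exists. Every solution satisfies $0<u<1$ and $0<v<1$ for $t>0$.
\end{lemma}

\begin{proof}
Let $0<\eta<1$. Given a continuous $\hat v$ with values in $[0,1]$, define $w$ by \eqref{duh} with source $\hat v$, and $u$ by \eqref{uform}. On bounded time intervals $u$ and $\nabla u$ are bounded and H\"older continuous, uniformly in $\hat v$. Let $v$ be the bounded solution of the second equation with $a+\eta$ in place of $a$. Then $0\le v\le1$, and $|v-v_0|\le Ct$ for $t\le1$, with $C$ independent of $\eta$. By interior Schauder estimates and uniqueness, $\hat v\mapsto v$ is compact and continuous for locally uniform convergence. It has a fixed point by the Schauder--Tychonoff theorem.

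The inequality $v\ge v_0-Ct$ bounds $w$, and hence $a$, from below on compact subsets of $\{t>0\}$, uniformly in $\eta$. Interior estimates therefore give a solution as $\eta\to0$ along a subsequence. For any solution, $w>0$ and so $a>0$ for $t>0$. The strong maximum principle gives $0<v<1$.
\end{proof}

With $a$ taken from the solution under study, write
\[
\cL\phi=\phi_t-\ep^2\nabla\cdot(a\nabla\phi)-\phi(1-\phi).
\]
Since $a\ge0$ and $\nabla a$ are bounded on bounded time intervals, the weak maximum principle applies in the following form. \emph{If $\phi$ is bounded and continuous on $\R^n\times[t_0,t_1]$, $\phi\ge v$ at $t_0$, and $\cL\phi\ge0$ in the set $\{\phi<v\}$, then $\phi\ge v$.} The same holds with the inequalities reversed. In the relevant set our barriers are $C^1$ and piecewise $C^2$, and one-sided second derivatives are used at the junctions.

\subsection{Localized Lyapunov functionals}

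For $\ell\ge\ep$, let $\rho_\ell$ be the probability density proportional to $e^{-|x|/\ell}$, and put
\[
\kappa=\frac{\ep^2}{2\ell^2},\qquad H_\kappa(v)=c_\kappa\int_0^v\Big(\frac{1-z}z\Big)^{\kappa}\dd z,\qquad\text{with $c_\kappa$ such that }H_\kappa(1)=1 .
\]
The function $H_\kappa$ is increasing and concave, and $0\le H_\kappa(v)-v\le C\kappa$.

\begin{lemma}\label{lyap}
For every $x$, in the sense of distributions in $t$,
\[
\partial_t\big(\rho_\ell*H_\kappa(v)\big)\ge\tfrac12\,\rho_\ell*\big(v(1-v)H_\kappa'(v)\big)\ge0 .
\]
\end{lemma}

\begin{proof}
Write $H=H_\kappa$, so that $H''=-\kappa H'/(v(1-v))$. For a Lipschitz function $\psi$ with compact support, integration by parts and Young's inequality give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\psi^2H(v)
&=\ep^2\int a\big(\psi^2|H''||\nabla v|^2-2\psi H'\nabla\psi\cdot\nabla v\big)+\int\psi^2v(1-v)H'\\
&\ge\int\Big(\psi^2-\frac{\ep^2}\kappa|\nabla\psi|^2\Big)v(1-v)H' .
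\end{align*}
Integrate in time and let $\psi$ tend to $\rho_\ell(x-\cdot)^{1/2}$ in $H^1$. This is allowed because $v(1-v)H'$ is bounded. In the limit $|\nabla\psi|^2=\psi^2/(4\ell^2)$.
\end{proof}

We use the two choices $\ell=\ep$ and $\ell=\sqrt\ep$. The functions
\[
I=\rho_\ep*H_{1/2}(v),\qquad J=\rho_{\sqrt\ep}*H_{\ep/2}(v),\qquad \tilde w=\cG J
\]
take values in $[0,1]$ and are nondecreasing in $t$. For fixed $m>0$ and small $\ep$,
\begin{equation}\label{Jv}
J(x,t)\ge m\ \Longrightarrow\ v(x',t)\ge m/2\ \text{ for some }x'\in B(x,C_m\sqrt\ep).
\end{equation}

\begin{lemma}\label{mono}
We have $-C\sqrt\ep\le w-\tilde w\le C\sqrt\ep+e^{-\beta t}$. For each $\delta>0$, $u\ge g-\delta$ whenever $t$ is large and $\ep$ is small.
\end{lemma}

\begin{proof}
The function $\tilde w=\rho_{\sqrt\ep}*\cG H_{\ep/2}(v)$ is within $C\ep$ of $\rho_{\sqrt\ep}*\cG v$, and $\cG v$ is uniformly Lipschitz. This proves the first claim. It follows that $g(x,t')\ge g(x,t)-\delta/2$ for $t_\delta\le t'\le t$, with $t_\delta$ independent of $\ep$. If $g(x,t)\ge\delta$, apply \eqref{ulow} on $[t_\delta,t]$, using $u(\cdot,t_\delta)\ge e^{-\alpha dt_\delta}\inf u_0$.
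\end{proof}

\begin{lemma}\label{fill}
Given $\delta,a_*\in(0,1)$, there are $R$ and $C$ with the following property. If $\varrho\ge0$, $a\ge a_*$ in $B(x_0,\varrho+R\ep)\times[t_0-1,\infty)$ and $v(x_0,t_0)\ge\delta$, then
\[
v(x,t)\ge1-\delta\qquad\text{for }|x-x_0|\le\varrho,\quad t\ge t_0+C(1+|x-x_0|/\ep).
\]
\end{lemma}

\begin{proof}
Suppose that $a\ge a_*$ in $B(x,2\ep)\times[t-1,t]$. The De Giorgi--Nash estimate \cite[Chapter III, Theorem 10.1]{LSU} bounds a H\"older norm of $y\mapsto v(x+\ep y,t)$ on $B(0,1)$, with exponent and bound depending only on $n$ and $a_*$. Let $H=H_{1/2}$. Since $H(v)\ge v$ and $1-H(v)\ge c_*(1-v)^{3/2}$, there are $k,c_*$, depending only on $n$ and $a_*$, such that at $(x,t)$
\begin{equation}\label{Iv}
I\ge c_*v^k,\qquad 1-I\ge c_*(1-v)^k .
\end{equation}
Put $\delta'=\min\{c_*\delta^k,1/4\}$. Choose $R$ so that $\rho_\ep$ has mass at most $\delta'/2$ outside $B(0,(R-2)\ep)$.

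Let $x\in B(x_0,\varrho)$, $t\ge t_0$ and $\delta'\le I(x,t)\le1-\delta'$. On $B(x,(R-2)\ep)$ the function $H(v)$ cannot be everywhere less than $\delta'/2$, nor everywhere greater than $1-\delta'/2$. So it lies between these values at some point. The H\"older estimate and Lemma \ref{lyap} then bound $I_t(x,t)$ below by a positive constant. Hence $I(x,\cdot)$ passes from $\delta'$ to $1-\delta'$ in a bounded time.

Now $I(x_0,t_0)\ge\delta'$. Also $I(x',t)\ge e^{-1}I(x,t)$ for $|x'-x|\le\ep$, and $e^{-1}(1-\delta')>\delta'$. We can therefore advance from $x_0$ to $x$ in steps of length at most $\ep$, each taking a bounded time. The second inequality in \eqref{Iv} finishes the proof.
\end{proof}

\begin{lemma}\label{invade}
Given $m>0$ and $R\ge1$, there are $a_*>0$ and $C$ such that, for small $\ep$, the inequality $\tilde w(x_0,t_0)\ge m$ implies
\begin{enumerate}[(i)]
\item $a\ge a_*$ in $B(x_0,R)\times[t_0+2,\infty)$;
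\item $v>1-\ep^3$ in $B(x_0,R)\times[t_0+C/\ep,\infty)$.
\end{enumerate}
Moreover, for small $\ep$, every compact set lies in $\{v(\cdot,t)>1-\ep^3\}$ for all large $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{mono} and the Lipschitz bound, $w\ge m/4$ in $B(x_0,c_*m)$ for $t\ge t_0$. Since $w(t+1)\ge e^{-\beta}\Gamma_\beta*w(t)$, we get a lower bound for $w$ in $B(x_0,R)$ for $t\ge t_0+1$. This gives (i).

Since $J$ is nondecreasing and $\cG J(x_0,t_0)\ge m$, we have $J(x_1,t_0+3)\ge m/2$ at some $x_1$ within a bounded distance of $x_0$. By \eqref{Jv}, part (i) with a larger radius, and Lemma \ref{fill}, we have $v\ge1/2$ in $B(x_0,R+1)$ for $t\ge t_0+C/\ep$. Where $v\ge1/2$, concavity gives $1-H_{1/2}(v)\le2v(1-v)H_{1/2}'(v)$. So in $B(x_0,R)$, from that time on,
\[
I_t\ge\tfrac14(1-I)-Ce^{-1/(2\ep)} .
\]
After a further time $1/\ep$ we have $1-I\le Ce^{-1/(4\ep)}$, and \eqref{Iv} gives (ii).

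Finally, $J(\cdot,t)\ge J(\cdot,0)=v_0+o(1)$, so $\tilde w(0,1)\ge m$ for some $m>0$ independent of $\ep$. If $m$ is small enough, (ii) with $R=3$ implies that $\tilde w\ge m$ in $B(x_0,1)$ at a later time. Iteration proves the last assertion.
\end{proof}

\subsection{Gradient estimates for $u$}

By \eqref{aeq}, $\nabla\ln u$ can become large only where $u$ is small. We first show that the acid level cannot linger near any value in $(0,1)$.

\begin{lemma}\label{strict}
Let $0<m<1/2$ and $\theta>0$. There are $R,\delta_0>0$ such that, for small $\ep$,
\[
t\ge R,\quad m\le\tilde w(x,t)\le1-m\ \Longrightarrow\ \tilde w(x,t+\theta/\ep)\ge\tilde w(x,t)+\delta_0 .
\]
\end{lemma}

\begin{proof}
Choose $R$ so that $G$ has mass at least $1-m/4$ on $B(0,R)\times(0,R)$. Let $\bar J(x',t')$ be the mean of $J(\cdot,t')$ over $B(x',\varrho)$, where $\varrho\le1/2$ is so small that $|\cG\bar J-\tilde w|\le m/4$. On $B(x,R)\times[t-R,t]$ the continuous function $\bar J$ is neither everywhere less than $m/2$ nor everywhere greater than $1-m/2$. So $m/2\le\bar J(x_1,t_1)\le1-m/2$ at some point of this cylinder.

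Thus $J(\cdot,t+3)\ge m/2$ somewhere in $B(x_1,\varrho)$. By \eqref{Jv} and Lemmas \ref{invade}(i) and \ref{fill}, we have $v\ge1-m/8$ in $B(x_1,2\varrho)$, and so $\bar J(x_1,\cdot)\ge1-m/4$, from time $t+C(1+\varrho/\ep)$ on. Here $C$ does not depend on $\varrho$, so we may assume $C\varrho\le\theta/2$.

Extend $J$ by zero to negative times. The function $J(\cdot,t+\theta/\ep-\sigma)-J(\cdot,t-\sigma)$ is nonnegative for all $\sigma$. For $R\le\sigma\le R+1$ its mean over $B(x_1,\varrho)$ is at least $m/4$. Integration against $G$ gives the result.
\end{proof}

\begin{lemma}\label{grad}
The following hold uniformly in $\R^n\times[0,\infty)$.
\begin{enumerate}[(i)]
\item For each $\theta>0$ and small $\ep$, $|\nabla u|\le C_\theta$ wherever $u\ge\theta$.
\item If $d\le1$, then $\ep|\nabla u|=o(1)$ wherever $v\le1-\ep^3$.
\item If $d>1$, then $\ep|\nabla u|\le o(1)\,u+\ep^3$ everywhere.
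\end{enumerate}
\end{lemma}

\begin{proof}
The function $\tilde g=1-d\tilde w$ is nonincreasing in $t$. Fix $0<\delta<1/4$ and a time $t_\delta$ such that $|g-\tilde g|\le\delta$ for $t\ge t_\delta$ and small $\ep$. Fix $x$, and let $t_1\le\infty$ be the first time $t\ge t_\delta$ at which $\tilde g(x,t)\le2\delta$. On $[t_\delta,t_1)$ we have $g\ge\delta$, so $u$ has a positive lower bound on $[0,t_1)$ that is independent of $x$ and $\ep$. By \eqref{aeq},
\begin{equation}\label{loggrad}
|\nabla u|\le\big(C_\delta+C(t-t_1)_+\big)u,
\end{equation}
with $C$ independent of $\delta$. For $t\ge t_1$ we have $g\le3\delta$, so $u\le4\delta$ for $t\ge t_1+1/(\alpha\delta)$ by \eqref{uup}. Taking $4\delta<\theta$ proves (i). If $t_1=\infty$, then \eqref{loggrad} gives all the claims at $x$, so assume $t_1<\infty$.

If $d\le1$, then $\tilde w(x,t_1)\ge1/2$. By Lemma \ref{invade}(ii), the inequality $v(x,t)\le1-\ep^3$ forces $t-t_1\le C/\ep$. Hence $\ep|\nabla u|\le C_\delta\ep+C\delta$, which proves (ii).

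If $d>1$, let $m=\frac12\min\{1/d,1-1/d\}$ and $\theta>0$, and take $R,\delta_0$ from Lemma \ref{strict}. Choose $\delta$ so small that
\[
\max\{1-d(1-m),\ 2\delta-d\delta_0\}\le-2\delta,
\]
and take $t_\delta\ge R$. Since $\tilde w(x,t_1)\ge m$, we get $\tilde g\le-2\delta$, and so $g\le-\delta$, for $t\ge t_1+\theta/\ep$. For $t\le t_1+2\theta/\ep$, \eqref{loggrad} gives $\ep|\nabla u|\le(C_\delta\ep+2C\theta)u$. For later times $u\le e^{-\alpha\delta(t-t_1)/2}$, and \eqref{loggrad} gives $\ep|\nabla u|\le\ep^3$ for small $\ep$. Since $\theta$ is arbitrary, (iii) follows.
\end{proof}

\subsection{Traveling barriers}

Let $\xi$ be either $x\cdot e-R_0-\ep s(t-t_0)$ or $|x-x_0|-R_0-\ep s(t-t_0)$. Put $z=\xi/\ep$, $\phi=\Phi(z)$ and $p=-\Phi'/\Phi$. Then
\begin{equation}\label{Lphi}
-\cL\phi=a\Phi''+\hat s\,\Phi'+\Phi(1-\Phi)=\big[a(p^2-p')-\hat sp+1-\Phi\big]\Phi,
\end{equation}
where $\hat s=s+\ep(\nabla a\cdot\nabla\xi+a\Delta\xi)$.

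Our lower solutions all begin with the following $C^1$ nonincreasing profile, which we call an \emph{$\eta$-cap}; here $\eta>0$ is small. It equals $1-\eta$ up to a point $z_*$. It then equals $1-\eta\cosh((z-z_*)/8)$ until it reaches $1/2$, where $p$ has a value $p_1\in[1/9,1/8]$. It continues with $p\equiv p_1$ until it reaches $\eta$. The nonconstant part has length $O(|\ln\eta|)$.

On the cap, $\cL\phi\le0$ wherever $\hat s\le3$. Indeed, $-\cL\phi\ge(1-\Phi)(\frac12-\frac38-\frac1{64})$ on the second piece, and $-\cL\phi\ge(\frac12-\frac38)\Phi$ on the third.

The lower solutions end with a piece on which $p'=kp^2$, where $k>0$ is small and fixed. On this piece $p$ blows up within distance $9/k$, at a point $z_1$, and $\Phi$ is a multiple of $(z_1-z)^{1/k}$. We set $\Phi=0$ beyond $z_1$.

\begin{lemma}\label{expand}
Let $a_*,\delta\in(0,1)$, $\varrho>0$ and $0<s<2\sqrt{a_*}$. For small $\ep$, if $a\ge a_*$ in $B(x_0,2\varrho)\times[t_0-1,\infty)$ and $v(x_0,t_0)\ge\delta$, then
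\[
v(x,t)\ge1-\delta\qquad\text{for }|x-x_0|\le\varrho,\quad \ep(t-t_0)\ge\delta+|x-x_0|/s .
\]
\end{lemma}

\begin{proof}
Fix a small $\eta\le\delta$ with $s<2(1-\eta)\sqrt{a_*}$. Let $\Phi$ be an $\eta$-cap with $z_*=0$, continued by $p'=\eta p^2$. By Lemma \ref{fill}, $v\ge1-\eta$ in $B(x_0,2\sqrt\ep)$ at any time $t_1\ge t_0+C/\sqrt\ep$. Take $\xi=|x-x_0|-\sqrt\ep-\ep s(t-t_1)$, so that $\phi\le v$ at time $t_1$.

Where $v<\phi$ and $z\ge0$, Lemma \ref{grad} gives $\hat s=s+o(1)$. Beyond the cap, the bracket in \eqref{Lphi} is at least $(1-\eta)(a_*p^2+1)-\hat sp>0$. So $\phi\le v$ as long as the support of $\phi$ stays in $B(x_0,2\varrho)$. Evaluating at $t=t_1+|x-x_0|/(\ep s)$ and varying $t_1$ gives the claim.
\end{proof}

\section{The invasion law}

We prove Theorem \ref{thm1} in two steps. Section 3.1 treats uniqueness and the large-time shape for the limit problem. Section 3.2 proves convergence, which also yields existence.

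\subsection{The limit problem}

\begin{lemma}\label{eik}
Let $\omega:\R^n\times[0,\infty)\to(0,1]$ be uniformly Lipschitz in $x$ and nondecreasing in $\tau$. Put $F=2\sqrt{\min\{1,d\omega\}}$ and define $T$ by \eqref{law1}. Then $T$ is locally Lipschitz, vanishes on $\Omega_0$, and satisfies
\[
T\ge\tfrac12\operatorname{dist}(\cdot,\Omega_0),\qquad |\nabla T(x)|\le1/F(x,T(x))\quad\text{a.e.}
\]
It has no local minimum outside $\Omega_0$, and $|\{T=\tau\}|=0$ for $\tau>0$.
\end{lemma}

\begin{proof}
Extending a path by a segment gives
\[
T(x')\le T(x)+|x'-x|\big/\min_{[x,x']}F(\cdot,T(x)).
\]
Together with $F\le2$ this proves the first assertions. If $0<h<T(x)$, going back along nearly optimal paths gives a point $x'\in B(x,2h)$ with $T(x')\le T(x)-h$. So there is no local minimum outside $\Omega_0$, and $|\nabla T|\ge1/2$ a.e.\ there. Since $\nabla T=0$ a.e.\ on each level set, the positive level sets are null.
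\end{proof}

The lemma applies to any solution of \eqref{law1}--\eqref{law2}, and shows that its $\omega$ and $F$ are continuous for $\tau>0$.

\begin{lemma}\label{uniq}
Problem \eqref{law1}--\eqref{law2} has at most one solution, and any solution satisfies Theorem \ref{thm1}(iii).
\end{lemma}

\begin{proof}
Let $T_1,T_2$ be solutions, with speeds $F_1,F_2$. We treat two cases together. In the first, $P$ is the identity. In the second, $T_1=T_2$, and $P$ fixes a closed half-space $\Pi\supset\Omega_0$ and reflects its complement into $\Pi$. We claim that $T_2\circ P\le T_1$.

In the second case we need the following fact. If $A\cup PA\subset A'$, then
\begin{equation}\label{pol}
K*\one_A(y)\le K*\one_{A'}(Py).
\end{equation}
To see this, pair each point of $\Pi$ with its mirror image. If $A$ contains both points, so does $A'$. If $A$ contains just one, then $A'$ contains the one nearer to $Py$. Since $K$ is radially decreasing, \eqref{pol} follows.

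Let $\delta>0$ and $b(\tau)=\delta+(1+\delta)\tau$. Suppose that $T_2(Px)>b(T_1(x))$ for some $x$, and let $\tau_0$ be the infimum of $T_1$ over such points. By compactness there is $\bar x$ with $T_1(\bar x)=\tau_0$ and $T_2(P\bar x)\ge b(\tau_0)$. In particular $\bar x\notin\Omega_0$, so $\tau_0>0$.

For $\sigma<\tau_0$ we have $P\{T_1\le\sigma\}\subset\{T_2\le b(\sigma)\}$. Hence $F_1(y,\sigma)\le F_2(Py,b(\sigma))$ in both cases. As $F_2$ is positive and continuous, there is $h\in(0,\delta)$ such that
\[
F_1(y,\sigma)\le(1+\delta)F_2(Py,b(\sigma)-h)\qquad\text{for }\sigma<\tau_0,\ \operatorname{dist}(y,\Omega_0)\le2\tau_0 .
\]
Let $\gamma$ be admissible for $F_1$, with duration less than $\tau_0$. The path that rests at $\gamma(0)$ until time $\delta-h$, and is at $P\gamma(\sigma)$ at time $b(\sigma)-h$, is admissible for $F_2$. Therefore $T_2(Px)\le b(T_1(x))-h$ whenever $T_1(x)<\tau_0$. By Lemma \ref{eik}, $\bar x$ is a limit of such points, which is a contradiction. Letting $\delta\to0$ proves the claim.

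The first case gives uniqueness. Let $\Omega_0\subset B(0,R)$. The second case, applied to the bisector of two points $x$ and $x'$, gives
\[
|x|^2-|x'|^2\ge2R|x-x'|\ \Longrightarrow\ T(x')\le T(x).
\]
For large $|x|$ and $|y|\le2/\delta$, it follows that $T(x+y)\le T(x)$ if $y\cdot e\le-\delta/2$, and $T(x+y)\ge T(x)$ if $y\cdot e\ge\delta/2$. The last inequality is strict in the interior of its range, because $T$ has no local minimum there. Since $\delta$ is arbitrary, convolution with $K$ gives the assertion about $\omega$.
\end{proof}

\subsection{Convergence to the limit problem}

The functions $\tilde w(x,\tau/\ep)$ are uniformly Lipschitz in $x$ and nondecreasing in $\tau$. Every sequence $\ep\to0$ has a subsequence along which they converge, locally uniformly in $x$, for all rational $\tau>0$. We work along such a subsequence.

Let $\omega(x,\tau)$ be the infimum of these limits over rational times greater than $\tau$. It is right-continuous in $\tau$. Since $J(\cdot,t)\ge v_0-o(1)$, we have $\omega\ge K*v_0>0$. Define $F$ and $T$ as in Lemma \ref{eik}. For each $h>0$, Lemma \ref{mono} and \eqref{uup} give
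\begin{align}
4a(x,t)&\ge F(x,\tau)^2-o(1)&&\text{for fixed $\tau\ge0$ and all }t\ge(\tau+h)/\ep,\label{alow}\\
4a(x,\tau/\ep)&\le F(x,\tau+h)^2+o(1)&&\text{locally uniformly for }\tau>0,\label{aup}
\end{align}
both locally uniformly in $x$.

\begin{lemma}\label{conv}
We have $v(x,\tau/\ep)\to1$ locally uniformly in $\{\tau>T(x)\}$, and $v(x,\tau/\ep)\to0$ locally uniformly in $\{\tau<T(x)\}$.
\end{lemma}

Granting this lemma, we finish the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{thm1}]
The positive level sets of $T$ are null. So Lemma \ref{conv} and \eqref{duh} give $w(\cdot,\tau/\ep)\to K*\one_{\{T\le\tau\}}$, locally uniformly for $\tau>0$. By Lemma \ref{mono} this limit is $\omega$. Thus $T$ solves \eqref{law1}--\eqref{law2}, and $F$ is continuous for $\tau>0$. The limit of $u$ follows from \eqref{alow} and \eqref{aup}. By Lemma \ref{uniq}, the limit does not depend on the subsequence and satisfies (iii).
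\end{proof}

\begin{proof}[Proof of Lemma \ref{conv}]
\emph{Behind the front.} Let $T^\sharp(x)$ be the infimum of those $\tau>0$ for which $v\to1$ uniformly in $U\times[\tau/\ep,\infty)$ for some neighborhood $U$ of $x$. We must show that $T^\sharp\le T$. Lemma \ref{expand} and \eqref{alow} give
\begin{equation}\label{sharp}
T^\sharp(x')\le\tau+|x'-x|\big/\min_{B(x,3\varrho)}F(\cdot,\tau)\qquad\text{if }\tau\ge T^\sharp(x),\ |x'-x|\le\varrho .
\end{equation}
If $v_0(x)>0$, then $J(x,t)\ge v_0(x)/2$ for all $t$ and small $\ep$. So $T^\sharp(x)=0$ by \eqref{Jv}, \eqref{alow} and Lemma \ref{fill}. By \eqref{sharp}, $T^\sharp=0$ on all of $\Omega_0$.

Let $\gamma$ be admissible on $[0,\tau]$, and put $h=\tau/k$ and $x_j=\gamma(jh)$. Near the path, $F$ is bounded below and uniformly Lipschitz in $x$. Hence $|x_{j+1}-x_j|\le2h$ and
\[
|x_{j+1}-x_j|\le h(1+Ch)\min_{B(x_j,6h)}F(\cdot,(j+1)h).
\]
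By induction, \eqref{sharp} gives $T^\sharp(x_j)\le(1+Ch)(j+1)h$. Letting $k\to\infty$ yields $T^\sharp(\gamma(\tau))\le\tau$, as required.

\emph{Ahead of the front.} Fix $\tau_1>0$ and a small $h>0$. Let $S$ be a mollification of $\min\{T,\tau_1\}$. It equals $\tau_1$ outside a ball $B$. If the mollification radius is small, then $|S-\min\{T,\tau_1\}|\le h$ and
\begin{equation}\label{Sgrad}
F(x,\tau+h)\,|\nabla S(x)|\le1+h\qquad\text{for }0\le\tau\le S(x)-3h .
\end{equation}
Indeed, the points $x'$ that contribute to $S(x)$ then have $T(x')\ge\tau+h$, so $|\nabla T(x')|\le1/F(x',\tau+h)$ by Lemma \ref{eik} and the monotonicity of $F$.

Set $M=4\|\nabla S\|_\infty^2$ and
\[
b(\tau)=6h+(2+4h)\tau+\min\{M\tau,h\},\qquad \phi=\exp\frac{b(\ep t)-2S(x)}\ep .
\]
We consider the times for which $b(\ep t)\le2\tau_1-h$. Initially $\phi\ge1$ on $\Omega_0$, so $\phi\ge v_0$. Moreover,
\[
\cL\phi/\phi\ge b'-1-4a|\nabla S|^2-C\ep-2\ep|\nabla a||\nabla S| .
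\]
Suppose for the moment that $\ep|\nabla a|=o(1)$ in $B$. For $\ep t<h/M$ the right side is positive by the choice of $M$. For $\ep t>h/M$, the inequality $\phi<v$ implies $\ep t<S-3h$. There \eqref{aup} and \eqref{Sgrad} bound the right side below by $1+4h-(1+h)^2-o(1)>0$. Comparison on these two time intervals gives $v\le\phi$.

If $d>1$, the gradient bound is Lemma \ref{grad}(iii). If $d\le1$, we obtain it by induction over time steps of length one. Suppose that $v\le\phi$ up to time $t$. Then $v\le e^{-h/\ep}$ outside $B$, so $g\ge1-w\ge\cG(1-v)\ge c_*$ in $B\times[1,t]$. Hence $u$ has a positive lower bound in $B\times[0,t+1]$, independent of $t$ and $\ep$. Lemma \ref{grad}(i) applies, and so $v\le\phi$ up to time $t+1$.

Finally, any compact subset of $\{\tau<T(x)\}$ lies in $\{b(\tau)\le2S(x)-h\}$ when $\tau_1$ is large and $h$ is small. On this set $v\le e^{-h/\ep}$.
\end{proof}

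\section{The spreading speed}

We turn to Theorem \ref{thm2}. Put
\[
a_0=\min\{1,d/2\},\qquad\lambda=a_0^{-1/2},\qquad k=(\ep/a_0)^{1/3},\qquad V=1-a/a_0 .
\]
In the variables of \eqref{sys}, we must show that both speeds are $2\ep\sqrt{a_0}(1-\mu+o(\mu))$, where
\[
2\mu=\zeta_0a_0k^2\quad(d<2),\qquad 2\mu=2\sqrt{\frac\ep{\pi\alpha}}\quad(d=2),\qquad 2\mu=\frac{\pi^2\ep^2}{L^2}\quad(d>2).
\]
Fix $0<\delta<1$. The theorem follows from two estimates that hold for all time.

\begin{lemma}\label{upper}
Let $s=2\sqrt{a_0}(1-(1-\delta)\mu)$. For small $\ep$ there is $R_1=R_1(\ep)$ such that
\[
v(x,t)\le\exp\Big(-\frac{|x|-R_1-\ep st}{2\ep}\Big)\qquad\text{for all }x\text{ and }t\ge0 .
\]
\end{lemma}

\begin{lemma}\label{lower}
Let $s=2\sqrt{a_0}(1-(1+\delta)\mu)$. For small $\ep$ there is $t_0=t_0(\ep)$ such that $v(x,t)\ge1-\ep^3$ for $|x|\le\ep s(t-t_0)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
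Fix a small $\ep$. Take $s$ from Lemma \ref{upper} and $s'>\ep s$. By \eqref{duh}, $\max_{[0,t]}w(x,\cdot)\to0$ as $t\to\infty$, uniformly for $|x|\ge s't$. By \eqref{aeq}, $a\to0$ there too. So $s^*\le\ep s$.

Now take $s$ from Lemma \ref{lower}. In every cone $|x|\le s't$ with $s'<\ep s$, the functions $w$ and $a$ have positive lower bounds for large $t$. Lemma \ref{fill} with $\varrho=0$ shows that $v\to1$ uniformly in every such cone. Then $w\to1$ by \eqref{duh}, and $u\to(1-d)_+$ by \eqref{uup}, \eqref{ulow} and $g\ge1-d$. So $s_*\ge\ep s$. Since $s_*\le s^*$ and $\delta$ is arbitrary, the theorem follows.
\end{proof}

Both lemmas use the same computation. Let $s=2\sqrt{a_0}(1-\nu)$ and let $\Phi$ be a multiple of $e^{-\lambda z}\psi(z)$. Then $p=\lambda+q$ and $p'=q^2-\psi''/\psi$, where $q=-\psi'/\psi$. Formula \eqref{Lphi} becomes
\begin{equation}\label{key}
-\frac{\cL\phi}\phi=a_0\frac{\psi''}\psi+2\nu\frac p\lambda-V\,\frac{p^2-p'}{\lambda^2}-\Phi-(\hat s-s)p .
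\end{equation}
Thus $2\nu$ plays the role of an eigenvalue of $-a_0\partial_z^2+V$. To control the last term we use
\begin{equation}\label{gradV}
\ep|\nabla a|\le o(1)|V|+o(\mu)\qquad\text{wherever }v\le1-\ep^3\text{ or }u\ge(1-a_0)/2 .
\end{equation}
For $d\ge2$ this is Lemma \ref{grad}(iii), because $V=u$. For $d<2$ and $u\ge(1-a_0)/2$, it follows from Lemma \ref{grad}(i), because $\ep=o(\mu)$. In the remaining case $|V|\ge(1-a_0)/2$, and parts (ii) and (iii) apply.

\subsection{The upper solution}

\begin{proof}[Proof of Lemma \ref{upper}]
\emph{Step 1: the profile.} We choose a nondecreasing potential $V_0$ on $(0,\infty)$ with $0\le V_0\le C\mu$, and a function $\psi>0$, such that
\begin{equation}\label{psiup}
a_0\psi''/\psi\le V_0-(2-\delta)\mu .
\end{equation}
\begin{itemize}
\item If $d<2$, let $\psi_1(\zeta)$ be the Dirichlet ground state of $-\partial_\zeta^2+\min\{\zeta,N\}$ on $(0,\infty)$. Its eigenvalue tends to $\zeta_0$ as $N\to\infty$. Take $N$ large, $\psi(z)=\psi_1(kz)$ and $V_0=\min\{\ep z,Na_0k^2\}$.
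\item If $d=2$, take $\psi=1$ and $V_0=(2-\delta)\mu$.
\item If $d>2$, let $\psi_1$ be the Dirichlet ground state of $-\partial_\zeta^2+N\one_{\{\zeta\ge L+1/N\}}$ on $(0,\infty)$. Its eigenvalue tends to $\pi^2/L^2$. Take $N$ large, $\psi(z)=\psi_1(\ep z)$ and $V_0=N\ep^2\one_{\{\ep z\ge L+1/N\}}$.
\end{itemize}
The ground states are exponentials for large $\zeta$, so $|\psi_1'/\psi_1|\le C(1+1/\zeta)$. Hence in all cases $p=\lambda+o(1)$ and $p'=o(1)$ for $z\ge z_0:=\ep^{-1/6}$. Define
\[
\Phi=1\quad(z\le z_0),\qquad \Phi=e^{-\lambda(z-z_0)}\psi(z)/\psi(z_0)\quad(z\ge z_0).
\]
Then $\Phi$ is nonincreasing and $\Phi\le e^{-(z-z_0)/2}$.

Take $\xi=x\cdot e-R_0-\ep st$. We have $e^{-\beta t}\Gamma_{\beta t}*w_0\le C\exp(-x\cdot e)$. So we can choose $R_0=R_0(\ep)$, independent of the unit vector $e$, such that this term is at most $\ep$, $u_0=1$ and $v_0=0$ for $x\cdot e\ge R_0$. In particular $v\le\phi$ at $t=0$.

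\emph{Step 2: the tissue ahead of the barrier.} Suppose that $v\le\phi$ on $[0,t]$, and let $\xi(x,t)\ge0$. Since $\phi$ is nondecreasing in time, $\cG v\le K*\phi$ up to time $t$. The one-dimensional marginal of $K$ is at most $1/2$, and $\ep\int_0^\infty\Phi\le C\ep^{5/6}$. Therefore
\begin{equation}\label{wup}
w(x,t-\sigma)\le W(\xi+\ep s\sigma)+C\ep^{5/6}\qquad(0\le\sigma\le t).
\end{equation}
We claim that
\begin{equation}\label{Vlow}
V(x,t)\ge V_0(z)-o(\mu).
\end{equation}
By \eqref{aeq} and \eqref{wup}, $a\le\frac d2e^{-\xi}+C\ep^{5/6}$. If $d<2$, this gives $V\ge1-e^{-\xi}-C\ep^{5/6}$, which implies \eqref{Vlow} and $u\ge1-a_0-o(1)$. If $d>2$, it gives $V\ge c_*$ for $\xi\ge L+1/N$, while $V=u\ge0$ everywhere; so \eqref{Vlow} holds again.

If $d=2$, then \eqref{wup} gives, in the notation of \eqref{uform},
\[
\cE(\sigma)\ge\cE_0(\sigma):=\int_0^\sigma\big(1-e^{-\ep s\sigma'}-C\ep^{5/6}\big)\dd\sigma' .
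\]
For $\zeta\ge0$ we have $\cE_0(\zeta/\sqrt\ep)\to\zeta^2$ and $\cE_0(\zeta/\sqrt\ep)\ge\zeta/4-1$. By \eqref{uform} with $h=t$ and dominated convergence,
\[
\frac1u\le C+\frac{\alpha+o(1)}{\sqrt\ep}\int_0^\infty e^{-\alpha\zeta^2}\dd\zeta=\frac{1+o(1)}{2\mu}.
\]
Since $V=u$, this proves \eqref{Vlow}.

\emph{Step 3: continuation.} We have $|u_t|\le C$, and $V_0(z)$ is nonincreasing in time at fixed $x$. So the bounds of Step 2 for $V$ and $u$ remain true on $[t,t+\ep^3]$, up to an error $O(\ep^3)=o(\mu)$. Where $\phi<v$ we have $z>z_0$. There \eqref{key}, \eqref{gradV}, \eqref{psiup} and \eqref{Vlow} give
\[
-\cL\phi/\phi\le V_0-(2-\delta)\mu+2(1-\delta)\mu-V+o(1)|V|+o(\mu)\le-\delta\mu+o(\mu)<0 .
\]
Thus $v\le\phi$ on $[0,t+\ep^3]$. None of the error terms depends on $t$, so by induction $v\le\phi$ for all time. Taking $e=x/|x|$ finishes the proof.
\end{proof}

\subsection{The lower solution}

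\begin{proof}[Proof of Lemma \ref{lower}]
\emph{Step 1: the profile.} We choose a length $\Lambda$, a potential $0\le V_0\le C\mu$ on $[0,\Lambda]$, and a function $\psi>0$ on $(0,\Lambda)$ with simple zeros at both ends, such that $\psi''/\psi=o(1)$ and
\begin{equation}\label{psilow}
a_0\psi''/\psi\ge V_0-(2+\delta)\mu .
\end{equation}
\begin{itemize}
\item If $d<2$, let $\psi_1$ be the Dirichlet ground state of $-\partial_\zeta^2+\zeta$ on $(0,N)$. Its eigenvalue tends to $\zeta_0$ as $N\to\infty$. Take $N$ large, $\Lambda=N/k$, $\psi(z)=\psi_1(kz)$ and $V_0=\ep z$.
\item If $d=2$, take $\Lambda=\ep^{-1/3}$, $\psi=\sin(\pi z/\Lambda)$ and $V_0=2\mu$.
\item If $d>2$, take $\ep\Lambda=L(1+\delta/2)^{-1/2}$, $\psi=\sin(\pi z/\Lambda)$ and $V_0=0$.
\end{itemize}
Let $\theta>0$ be small, depending on $\delta$ but not on $\ep$. The function $q=-\psi'/\psi$ runs from $-\infty$ to $+\infty$. So there is an interval $[z_-,z_+]\subset(0,\Lambda)$ on which $|q|\le\theta$, with $q(z_\pm)=\pm\theta$.

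We build a $C^1$ profile $\Phi$ from four consecutive parts:
\begin{enumerate}[(a)]
\item an $\ep^3$-cap;
\item a part with $p'=\theta^3p^2$, ending when $p=\lambda-\theta$, the profile being translated so that this happens at $z_-$;
\item the part $[z_-,z_+]$, on which $p=\lambda+q$;
\item a part with $p'=\theta^3p^2$ until $p$ blows up, after which $\Phi=0$.
\end{enumerate}
Then $\Phi=1-\ep^3$ for $z\le-C|\ln\ep|$, $\Phi\le\ep^3$ beyond the cap, and $\Phi=0$ for $z\ge\Lambda+C$.

Take $\xi=|x|-\ep^{-3}-\ep s(t-t_0)$. By the last assertion of Lemma \ref{invade}, we can choose $t_0$ so that $v\ge\phi$ on $[t_0,t_0+2\ep^{-2}]$.

\emph{Step 2: the tissue near the barrier.} Suppose that $v\ge\phi$ on $[t_0,t]$, where $t\ge t_0+2\ep^{-2}$. Consider $x$ with $-1\le\xi(x,t)\le\ep(\Lambda+C+1)$, and let $e=x/|x|$ and $0\le\sigma\le\ep^{-2}$. We have $|x-y|\le|x|-y\cdot e+|y|^2/(2|x|)$. Hence $v(x-y,t-\sigma-\sigma')\ge1-\ep^3$ whenever
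\[
|y|\le\ep^{-1/6},\qquad0\le\sigma'\le\ep^{-1/6},\qquad y\cdot e\ge\xi+\ep s\sigma+C\ep^{5/6}.
\]
Since $G$ has exponential tails, \eqref{duh} gives
\begin{equation}\label{gup}
g(x,t-\sigma)\le1-dW(\xi+\ep s\sigma)+C\ep^{5/6}\qquad(0\le\sigma\le\ep^{-2}).
\end{equation}

If $d<2$, apply the first inequality in \eqref{uup} with $h=\ep^{-1/6}$ and $m=1-a_0e^{-\xi_+}+C\ep^{5/6}$. Since $m\ge1-a_0>0$, the result is $V\le\xi_++C\ep^{5/6}$.

If $d=2$, then $\cE(\sigma)\le\ep\sigma^2+C\ep^{2/3}\sigma$. Formula \eqref{uform} with $h=\ep^{-2}$ and Fatou's lemma give $1/u\ge(1-o(1))/(2\mu)$. So $V\le2\mu+o(\mu)$.

If $d>2$, then $\xi$ stays a fixed distance below $L$. By \eqref{gup}, $g\le-c_*$ on $[t-c_*/\ep,t]$. So $V=u\le\exp(-\alpha c_*^2/\ep)$.

In all three cases,
\begin{equation}\label{Vup}
a\ge a_0-o(1)\ \text{ on parts (b) and (d)},\qquad V\le V_0+o(\mu)\ \text{ on part (c)}.
\end{equation}
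Since $|u_t|\le C$, these bounds remain true on $[t,t+\ep^3]$.

\emph{Step 3: continuation.} Consider a point in this time interval at which $v<\phi<1-\ep^3$. There $\ep|\Delta\xi|\le C\ep^4$, so \eqref{gradV} gives $|\hat s-s|\le o(1)|V|+o(\mu)$. In particular $\hat s\le3$, and $\cL\phi\le0$ on the cap.

On parts (b) and (d) we have $p\ge1/9$ and $|p-\lambda|\ge\theta p/(\lambda+\theta)$. If $\theta$ is small, \eqref{Lphi} and \eqref{Vup} give
\[
-\cL\phi/\phi\ge a_0(p-\lambda)^2-(\theta^3+o(1))p^2>0 .
\]
On part (c), both $p/\lambda$ and $(p^2-p')/\lambda^2$ are $1+O(\theta)$. By \eqref{key}, \eqref{psilow} and \eqref{Vup},
\begin{align*}
-\cL\phi/\phi&\ge V_0-(2+\delta)\mu+2(1+\delta)(1-C\theta)\mu-V-C\theta|V|-o(\mu)\\
&\ge(\delta-C\theta)\mu-o(\mu)>0 .
\end{align*}
Here $C$ is independent of $\theta$, and we used that $V+C\theta|V|$ is increasing in $V$ for small $\theta$.

Thus $v\ge\phi$ up to time $t+\ep^3$. By induction $v\ge\phi$ for all $t\ge t_0$, which proves the lemma.
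\end{proof}

\section{The interstitial gap}

Let $d>2$. The idea of the proof of Theorem \ref{thm3} is as follows. In slow time, every large invaded ball expands at speed at least $2-o(1)$, while the whole tumor spreads at speed at most $2$. These two facts force the front to be nearly flat at most places.

The function $K*\one_{B(0,N)}$ is radially nonincreasing, and its value on $\partial B(0,N)$ tends to $1/2$ as $N\to\infty$. So we can fix $N$ and $\varrho>0$ such that $dK*\one_{B(0,N)}>1$ on $B(0,N+3\varrho)$. Define
\[
\Theta(x)=\ep\inf\{t\ge0:J(x,t)\ge1/2\},\qquad S(x)=\sup_{B(x,N)}\Theta .
\]
These functions are lower semicontinuous. For small $\ep$ they are locally bounded by Lemma \ref{invade}, and Lemma \ref{upper} gives
\begin{equation}\label{Slow}
S(x)\ge|x|/2-C(\ep).
\end{equation}

\begin{lemma}\label{affine}
There are sets $Z_\ep$ of upper density $o(1)$ such that, with $e=x/|x|$,
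\[
S(x+y)=S(x)+y\cdot e/2+o(1),
\]
uniformly for $x\notin Z_\ep$ and for $y$ in bounded sets.
\end{lemma}

\begin{proof}
Let $x$ be arbitrary and $t_0=S(x)/\ep$. From time $t_0$ on, $J\ge1/2$ in $B(x,N)$, so $\tilde w(x,t_0+1)\ge c_*$. By Lemma \ref{invade}(i), \eqref{Jv} and Lemma \ref{fill}, for any fixed $\delta>0$ we have $v\ge1-\delta$ in $B(x,N)$ for $t\ge t_0+C_\delta/\sqrt\ep$. If $\delta$ is small, the choice of $N$ gives $g\le0$ in $B(x,N+3\varrho)$ after a further bounded time. By \eqref{uup}, $a\ge1-o(1)$ in this ball for $t\ge t_0+\ep^{-2/3}$.

Now apply Lemma \ref{expand} at every point of $B(x,N)$, with radius $3\varrho/2$ and with $s$ arbitrarily close to $2$. It follows that
\[
S(x')\le S(x)+|x'-x|/2+o(1)\qquad\text{for }|x'-x|\le\varrho,
\]
uniformly in $x$. By subdividing segments, the same holds for any fixed bound on $|x'-x|$. A diagonal choice gives $M=M(\ep)\to\infty$ and $0<\eta=\eta(\ep)\to0$ such that
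\begin{equation}\label{Slip}
|S(x')-S(x)|\le|x'-x|/2+\eta\qquad\text{for }|x'-x|\le2M .
\end{equation}

For $|x|\ge M$ put $Q(x)=M+\eta-S(x+Me)+S(x-Me)$. Then $Q\ge0$ by \eqref{Slip}. For each unit vector $e$ and $R\ge M$, \eqref{Slow} gives
\[
\int_M^RQ(\zeta e)\dd\zeta=(M+\eta)(R-M)-\int_{R-M}^{R+M}S(\zeta e)\dd\zeta+\int_0^{2M}S(\zeta e)\dd\zeta\le\eta R+C(\ep).
\]
By polar coordinates and Chebyshev's inequality, the set $Z_\ep=B(0,M)\cup\{Q>\sqrt\eta\}$ has upper density at most $n\sqrt\eta$.

For $x\notin Z_\ep$ we have $S(x+Me)-S(x-Me)=M+o(1)$. For bounded $y$, \eqref{Slip} gives
\[
S(x+Me)-\tfrac12|y-Me|-\eta\le S(x+y)\le S(x-Me)+\tfrac12|y+Me|+\eta .
\]
Both sides equal $S(x-Me)+M/2+y\cdot e/2+o(1)$. Subtracting the case $y=0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $x\notin Z_\ep$ put $\tau_x=S(x-Ne)$ and $t_x=\tau_x/\ep$. By \eqref{Slow}, after adding a bounded set to $Z_\ep$ we may assume $\tau_x\ge1/\ep$. All estimates below are uniform for $x\notin Z_\ep$ and for $(y,\tau)$ in bounded subsets of $\R^n\times\R$.

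By the definition of $S$ and Lemma \ref{affine},
\begin{equation}\label{Thup}
\Theta(x+y)\le S(x+y-Ne)=\tau_x+y\cdot e/2+o(1).
\end{equation}
Choose $y'\in B(y-Ne,N)$ at which the supremum defining $S(x+y-Ne)$ is attained up to $\ep$. Applying \eqref{Thup} at $y'$ gives $(y-y')\cdot e\le o(1)$. Since $|y'-y|^2\le2N(y-y')\cdot e$, we conclude that
\begin{equation}\label{Thlow}
|y'-y|=o(1),\qquad\Theta(x+y')\ge\tau_x+y\cdot e/2-o(1).
\end{equation}

For any fixed $R$, \eqref{Thup} shows that $J\ge1/2$ in $B(x-Re,1)$ from slow time $\tau_x-R/2+1$ on. By Lemma \ref{invade}(i), $a$ has a positive lower bound, independent of $\ep$, in $B(x,R)$ from slow time $\tau_x-R/2+2$ on. So Lemma \ref{fill} is available throughout the range considered.

Fix $\delta'\in(0,1/4)$. By \eqref{Thup}, \eqref{Jv} and Lemma \ref{fill},
\[
v(x+y,t_x+\tau/\ep)\ge1-\delta'\qquad\text{if }y\cdot e\le2\tau-\delta' .
\]
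Conversely, suppose that $v(x+y,t_x+\tau/\ep)\ge\delta'$. Lemma \ref{fill}, with radius $|y'-y|+\ep^{1/4}$, gives $\Theta(x+y')\le\tau_x+\tau+o(1)$. By \eqref{Thlow}, $y\cdot e\le2\tau+o(1)$. Hence, for small $\ep$,
\[
v(x+y,t_x+\tau/\ep)<\delta'\qquad\text{if }y\cdot e\ge2\tau+\delta' .
\]
Since $\delta'$ is arbitrary, \eqref{duh} gives
\[
w(x+y,t_x+\tau/\ep)=W(y\cdot e-2\tau)+o(1).
\]
Finally, \eqref{uup} with $h=\ep^{-1/2}$ bounds $u$ from above, and Lemma \ref{mono} bounds it from below. Together they yield
\[
u(x+y,t_x)=(1-dW(y\cdot e))_++o(1).
\]
Taking $\tau=0$ and returning to the original variables proves the theorem.
\end{proof}

\end{document}
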